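\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ep}{\epsilon}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title{\bf Three-Point Coefficients Without Averaging\\ \vspace{2pt}{\it or}\\ \vspace{6pt} Why Heavy Primaries Have No Hair}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kraus and Maloney found that the expectation value of a light primary $O$, averaged over heavy states of dimension $E$, is small compared with the thermodynamic scale $E^{E_O/2}$. We remove the average. In any compact unitary two dimensional CFT, if the weights of $O$ are not integers, its expectation value in \emph{every} heavy Virasoro primary lies below this scale by a power of $E$. The bound is uniform in spin and needs no assumption about the central charge, the light spectrum or chaos. The power cannot be replaced by an exponential, and for each pair of integer weights there is a counterexample. For non-integer weights this proves diagonal eigenstate thermalization in the thermodynamic limit, with no exceptional primaries.
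\end{abstract}

\clearpage
\tableofcontents

\section{Introduction}

The high energy data of a two dimensional conformal field theory are universal on average. Cardy's formula \cite{Cardy} counts the heavy states, and similar formulas give the mean values of their three-point coefficients. Much less is known about any one heavy state. Yet it is single states that appear in the eigenstate thermalization hypothesis (ETH), and that describe black hole microstates in AdS$_3$. This paper proves a constraint obeyed by each heavy primary.

Our point of departure is the formula of Kraus and Maloney \cite{KM}. Let $O$ be a primary of weights $(H,\bar H)$ and dimension $E_O=H+\bar H$. Let $\chi$ be the lightest operator with $\la\chi|O|\chi\ra\neq0$, and suppose that $E_\chi<c/12$. From the torus one-point function they obtained
\be\label{KM}
\overline{\la E|O|E\ra}\ \propto\ E^{E_O/2}\exp\left\{-\frac{\pi c}{3}\left(1-\sqrt{1-\frac{12E_\chi}{c}}\right)\sqrt{\frac{12E}{c}-1}\right\},
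\ee
where the bar is an average over states of dimension close to $E$. The factor $E^{E_O/2}$ is the size an expectation value must have to survive the thermodynamic limit, so \eqref{KM} says that $O$ vanishes on average in this limit. They pointed out that the terms in the average have no definite sign, so that single coefficients could still be large.

The average has since been computed over Virasoro primaries at finite $c$ and at large spin \cite{CMMT}. Tauberian methods give lower bounds on the average magnitude, under hypotheses that include polynomial growth of the coefficients \cite{Pal}. Mean squares are also known, with both heavy operators averaged \cite{BDD,HKT}. These are all statements about exponentially many states, and they leave room for exceptional ones. Lashkari, Dymarsky and Liu \cite{LDL1,LDL2} proposed that a chaotic CFT has no exceptional primaries. In two dimensions their form of ETH requires $\la\alpha|O|\alpha\ra/E^{E_O/2}\to0$ along every sequence of heavy primaries $\alpha$.

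We will prove this, with a rate, whenever $H$ is not an integer. Our main result is that there is a $\delta>0$, depending only on $c$, $H$ and $\bar H$, such that every normalized Virasoro primary $|\alpha\ra$ of weights $(\Delta,\bar\Delta)$ and dimension $E=\Delta+\bar\Delta$ obeys
\be\label{main}
\boxed{\ |\la\alpha|O|\alpha\ra|\ \le\ K\,\frac{(1+\Delta)^{H/2}\,(1+\bar\Delta)^{\bar H/2}}{(1+E)^{\delta}}\qquad(H\notin\ZZ).\ }
\ee
The constant $K$ depends on the theory and on $O$, but not on $\alpha$. The suppression is weaker than in \eqref{KM}, and it has to be: there are theories in which \eqref{KM} applies while infinitely many coefficients stay of order one. Our proof does not give a numerical value for $\delta$.

The derivation rests on causality. In section 2 we use translation invariance to replace $O$ by its average over about $\sqrt E$ points on a light ray, one thermal length apart. We then need the terms of this average to cancel, and section 3 shows that they do. If they did not, their limit far along the ray would be a local chiral field of non-integer weight. We exclude this by proving a spin-statistics theorem that makes no use of a vacuum state. Section 4 treats the limits of \eqref{main} and its extension to descendants, and section 5 its bulk meaning. An appendix proves the energy bound used throughout.

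\section{A bound on individual three-point coefficients}

In this section we derive \eqref{main} from two statements that are proved later, the energy bound \eqref{EB} and the cancellation estimate \eqref{cancel}. We write $A\lesssim B$ for $A\le KB$, with $K$ independent of the states and of all cutoffs.

\subsection{Setup}

We consider a unitary CFT with $c=\bar c$, integer spins, a unique vacuum and a finite partition function. We take the following standard properties as part of the definition. In Euclidean signature, the path integral on a sphere with holes is a bounded map of the boundary states and is continuous in the moduli. These maps compose under sewing up to the Weyl anomaly, and reflecting a surface gives the adjoint \cite{Segal}. In Lorentzian signature, primaries are conformally covariant fields that commute at spacelike separation.

Let $u=t+x$ and $v=t-x$ be null coordinates on the cylinder $x\cong x+2\pi$. We may take $O(u,v)$ to be Hermitian. Its expectation value in an eigenstate of $L_0$ and $\bar L_0$ is constant, and equals the three-point coefficient up to a phase. Causality states that
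\be\label{causal}
[O(u,v),O(u',v')]=0\qquad\text{if}\quad 0<u-u'<2\pi,\quad 0<v'-v<2\pi .
\ee

The left-moving energy density, smeared with $g(u)=\sum g_ne^{inu}$, is
\be
T(g)=\int du\,g(u)T(u)=\sum_n g_n\Big(L_n-\frac c{24}\delta_{n,0}\Big).
\ee
Call a vector smooth if all its moments of $L_0+\bar L_0$ are finite. For real $g$ the operator $T(g)$ is essentially self-adjoint on smooth vectors. It generates unitaries $U_\gamma$ that implement diffeomorphisms $\gamma$ of the $u$ circle and preserve smooth vectors \cite{GW}. They act by
\be\label{cov}
U_\gamma\, O(u,v)\,U_\gamma^\dagger=\gamma'(u)^H\,O(\gamma(u),v).
\ee
Given $g>0$, put $\kappa=2\pi/\int du\,g^{-1}$ and choose $\gamma'=\kappa/g$. The Schwarzian transformation law gives
\be\label{QEI}
U_\gamma^\dagger\,\kappa L_0\,U_\gamma=T(g)+q(g)+\frac{\kappa c}{24},\qquad q(g)=\frac{c}{12\pi}\int du\,\big(\partial_u\sqrt g\big)^2 .
\ee
Positivity of the left side is the quantum energy inequality of Fewster and Hollands \cite{FH}. Note that $\kappa\le\max g$, and that $q$ is unchanged by the rescaling $g(u)\to\ell g(u/\ell)$. Right-moving quantities obey the same formulas and carry a bar.

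\subsection{Energy bounds}

In appendix A we prove that, for $0<\ep,\bar\ep\le1$,
\be\label{EB}
\big\|e^{-\ep L_0-\bar\ep\bar L_0}\,O\,e^{-\ep L_0-\bar\ep\bar L_0}\big\|\lesssim\ep^{-H}\bar\ep^{-\bar H}.
\ee
Split two smooth vectors into shells $1+\ep L_0\sim2^j$, $1+\bar\ep\bar L_0\sim 2^{\bar\jmath}$. Apply \eqref{EB} to each pair of shells, with the cutoffs set by the larger energies, and sum using the Cauchy--Schwarz inequality. For any fixed $k>\max(H,\bar H)$ the result is
\be\label{poly}
|\la\psi'|O|\psi\ra|\lesssim\ep^{-H}\bar\ep^{-\bar H}\,\|Q\psi'\|\,\|Q\psi\|,\qquad Q=(1+\ep L_0)^k(1+\bar\ep\bar L_0)^k .
\ee

Because the powers of $\ep$ and $\bar\ep$ equal the weights of $O$, this bound can be made local. The idea is due to Carpi, Tanimoto and Weiner \cite{CTW}, who used it for chiral fields. For $0<g,\bar g\le1$, transform both null coordinates as in \eqref{QEI} and use \eqref{poly} with $\ep=\kappa$, $\bar\ep=\bar\kappa$. The powers of $\kappa$ and $\bar\kappa$ cancel against those in \eqref{cov}, leaving
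\be\label{local}
|\la\psi'|O(u,v)|\psi\ra|\lesssim g(u)^{-H}\,\bar g(v)^{-\bar H}\,\|N(g)^k\bar N(\bar g)^k\psi'\|\,\|N(g)^k\bar N(\bar g)^k\psi\|,
\ee
where
\be
N(g)=1+\frac c{24}+q(g)+T(g)\ \ge\ 1 .
\ee
The constant in \eqref{local} does not depend on $g$ or $\bar g$. The bound therefore extends to the case where $g$ is the square of a smooth function with zeros. To see this, apply it to $(g+\eta)/(1+\eta)$ and let $\eta\to0$. On smooth vectors the spectral measures of $N$ converge together with all their moments.

\subsection{Local energy in a heavy primary}

For a primary $|\alpha\ra$ define the thermal lengths
\be
\ell=(1+\Delta)^{-1/2},\qquad\bar\ell=(1+\bar\Delta)^{-1/2}.
\ee
Say that a function has scale $\ell$ if $|g_n|\le K_p\,\ell^2(1+\ell|n|)^{-p}$ for every $p$, with $K_p$ independent of $\alpha$. Examples are a bump of height and width $\ell$, and the constant $\ell^2$. We claim that for such functions
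\be\label{moments}
|\la\alpha|T(g^{(1)})\cdots T(g^{(p)})|\alpha\ra|\lesssim1\qquad\text{for each fixed }p .
\ee

The class is preserved by projecting onto positive or negative modes. It is also closed under commutators. Indeed $[T(f),T(g)]$ is a stress tensor smeared with Fourier coefficients $\sum_m(2m-n)f_mg_{n-m}$, which again have scale $\ell$, plus the bounded number $\frac c{12}\sum_n n^3f_ng_{-n}$. Now split the last factor in \eqref{moments} into modes. The lowering part annihilates $|\alpha\ra$. The zero mode gives $g_0(\Delta-c/24)$, which is bounded. The raising part can be commuted to the left until it annihilates $\la\alpha|$, and each commutator shortens the product. Induction on $p$ proves \eqref{moments}.

The same holds for right-movers, and mixed moments factorize in a primary state.

\subsection{Ordered families}

By a \emph{field of weight $\bar H$} we will mean a Hermitian field $a(v)$, $v\in\mathbb R$, which transforms with weight $\bar H$ under right-moving diffeomorphisms and has finite norm
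\be
\|a\|_*=\sup_{0<\ep\le1}\ \ep^{\bar H}\,\big\|e^{-\ep\bar L_0}a(0)e^{-\ep\bar L_0}\big\| .
\ee
It need not be local or periodic, and nothing is assumed about its left-moving properties. The derivation of \eqref{local} applies to such a field and gives
\be\label{locala}
|\la\psi|a(0)|\psi\ra|\lesssim\|a\|_*\ \bar g(0)^{-\bar H}\,\|\bar N(\bar g)^k\psi\|^2 .
\ee
A family $a_1,\dots,a_n$ of these fields is \emph{ordered} if it has the commutation property of $O$ at increasing values of $u$:
\be\label{ordered}
[a_i(v),a_j(v')]=0\qquad\text{if}\quad i>j,\quad0<v'-v<2\pi .
\ee
In section 3 we prove the following. If $\bar H\notin\ZZ$, there is an integer $\lambda\ge2$, depending only on $c$ and $\bar H$, such that every ordered family whose size $n$ is a power of $\lambda$ obeys
\be\label{cancel}
\Big\|\frac1n\sum_{i=1}^na_i\Big\|_*\le n^{-\mu}\max_i\|a_i\|_*,\qquad\mu=\frac{\log2}{\log\lambda}.
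\ee

\subsection{The asymptotic bound}

Since spins are integers, $H\notin\ZZ$ is equivalent to $\bar H\notin\ZZ$. We may therefore assume that $\Delta\ge\bar\Delta$, exchanging left and right if necessary.

Fix a smooth function $0\le\phi\le1$ supported in $[-1,1]$, with $\phi(0)=1$. Let $n$ be the largest power of $\lambda$ not exceeding $1/\ell$. For $j=1,\dots,n$ define
\be
u_j=3j\ell,\qquad g_j(u)=\ell\,\phi\Big(\frac{u-u_j}{\ell}\Big)^2,\qquad\bar g(v)=\frac12\Big[\bar\ell\,\phi\big(v/\bar\ell\,\big)^2+\bar\ell^{\,2}\Big],
\ee
extended periodically. The $g_j$ have scale $\ell$ and disjoint supports in $(0,2\pi)$, and $\bar g$ has scale $\bar\ell$. The numbers $q(g_j)$ and $q(\bar g)$ are bounded.

The field $O(u_j,v)$ itself need not have finite norm, so we cut off the left-moving energy near $u_j$. Let $w$ be a real function with $w(0)=1$ whose Fourier transform is smooth and compactly supported. For $R\ge1$ put
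\be
a_j(v)=W_j\,O(u_j,v)\,W_j,\qquad W_j=w\big(T(g_j)/R\big).
\ee
These fields have weight $\bar H$, because $W_j$ commutes with the right-moving Virasoro algebra. We need three further properties.

First, they form an ordered family. The operator $W_j$ is a superposition of diffeomorphisms supported in ${\rm supp}\,g_j$. By \eqref{cov},
\be
a_j(v)=\int ds\,du\ f_j(s,u)\,O(u,v)\,e^{isT(g_j)/R},
\ee
where $f_j$ is smooth, has compact support, and vanishes unless $u\in{\rm supp}\,g_j$. For $i\ne j$, the unitaries in $a_j$ commute with everything in $a_i$. The remaining factors of $O$ commute by \eqref{causal} in the range \eqref{ordered}.

Second, apply \eqref{local} with the left-moving function $g_j/R$ and a constant right-moving function $\ep$. Since $w$ decays rapidly, $N(g_j/R)^kW_j$ is uniformly bounded. Hence
\be\label{anorm}
\|a_j\|_*\lesssim(R/\ell)^H .
\ee

Third, the cutoff has little effect on $|\alpha\ra$. Use $|1-w(x)|\lesssim|x|$, the bound \eqref{local} with $g_j$ and $\bar g$, and the moments \eqref{moments}. This gives
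\be\label{error}
\big|\la\alpha|a_j(0)|\alpha\ra-\la\alpha|O|\alpha\ra\big|\lesssim\ell^{-H}\bar\ell^{-\bar H}R^{-1}.
\ee

Now average \eqref{error} over $j$. By \eqref{cancel} and \eqref{anorm}, the average of the $a_j$ has norm $\lesssim\ell^\mu(R/\ell)^H$. Its expectation value is then bounded by \eqref{locala} and \eqref{moments}, and we find
\be
|\la\alpha|O|\alpha\ra|\lesssim\ell^{-H}\bar\ell^{-\bar H}\big(R^H\ell^\mu+R^{-1}\big).
\ee
The choice $R=\ell^{-\mu/(H+1)}$ gives
\be
|\la\alpha|O|\alpha\ra|\lesssim(1+\Delta)^{H/2}(1+\bar\Delta)^{\bar H/2}\,(1+\Delta)^{-\mu/(2H+2)} .
\ee
Since $1+E\le2(1+\Delta)$, this is \eqref{main}, with $\delta$ the smaller of $\mu/(2H+2)$ and its image under the exchange of left and right.

\section{Cancellation along a light ray}

We now prove \eqref{cancel}. It is enough to find an integer $m$, depending only on $c$ and $\bar H$, with the following property. For every ordered family $a_1,\dots,a_m$ with $\|a_i\|_*\le1$, every $\ep\le1$ and every unit vector $\psi$,
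\be\label{ramsey}
\min_i\ \ep^{\bar H}\big|\la\psi|e^{-\ep\bar L_0}a_i(0)e^{-\ep\bar L_0}|\psi\ra\big|\le\frac14 .
\ee
For suppose this holds, and take an ordered family of $\lambda=4m$ fields of norm at most one. For given $\ep$ and $\psi$, fewer than $m$ of the matrix elements exceed $1/4$, so their average is at most $1/2$. The fields are Hermitian, so the averaged field has norm at most $1/2$. In a longer family, the averages over consecutive blocks of length $\lambda$ again form an ordered family. Iterating gives \eqref{cancel}.

\subsection{The limiting field}

Suppose that \eqref{ramsey} has a counterexample for every $m$. These may belong to different theories with the same $c$. In each one rescale $v$ by $\ep$, so that translations are generated by $P=\ep\bar L_0\ge0$ and the fields become $\ep^{\bar H}a_i(\ep v)$ and $\ep^2\bar T(\ep v)$. Keeping the same names, we have for $0<s\le1$
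\be\label{bounds}
\|e^{-sP}a_i(0)e^{-sP}\|\le s^{-\bar H},\qquad\|e^{-sP}\bar T(0)e^{-sP}\|\le K_c\,s^{-2}.
\ee
The second bound follows from \eqref{QEI}. In the original coordinate, between states with $\bar L_0\le\Lambda$ we can replace $\bar T(0)$ by $\bar T(f)$, where $f$ is a delta function with its modes $|n|>\Lambda$ smoothly cut off. Then $|f|\le K\Lambda$ and $\int f'^2\lesssim\Lambda^3$. The energy inequality for $2K\Lambda\pm f$ shows that $\bar T(0)$ has norm $O(\Lambda^2)$ on these states, with a constant depending only on $c$. A sum over dyadic shells gives \eqref{bounds}.

Fields at complex points are defined by $a(z)=e^{izP}a(0)e^{-izP}$. Between vectors of the form $e^{-sP}\psi$, a correlator of the $a_i$ and $\bar T$ is holomorphic in the tube
\be\label{tube}
-s<{\rm Im}\,z_1<\dots<{\rm Im}\,z_p<s .
\ee
By \eqref{bounds} it is bounded by an inverse power of the smallest gap in \eqref{tube}, uniformly in $m$ and in the indices $i$. Under such a bound, convergence inside the tube implies convergence of the boundary values as distributions. Commutation relations will therefore survive the two limits that we now take.

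The first limit is $m\to\infty$. Fix a free ultrafilter on the positive integers, which assigns a limit to every bounded sequence. Form the ultraproduct Hilbert space, whose vectors are bounded sequences of vectors modulo those of limiting norm zero. Uniformly bounded sequences of operators act on it, preserving products and adjoints. The operators $e^{-sP}$ give a self-adjoint contraction semigroup, holomorphic for ${\rm Re}\,s>0$. Let $\cD$ be the union of its ranges. On the closure of $\cD$ the semigroup has a generator, again called $P\ge0$. We obtain $\bar T$ and an infinite ordered family $a_1,a_2,\dots$ as quadratic forms on $\cD$, obeying \eqref{bounds}. There is also a vector $\psi_0\in\cD$ with $|\la\psi_0|a_i(0)|\psi_0\ra|\ge1/4$ for all $i$.

The second limit is $i\to\infty$, along the same ultrafilter. Define $J$ by the weak operator limit
\be
e^{-sP}J(0)e^{-sP}=\mathop{\text{w-lim}}_{i\to\infty}\ e^{-sP}a_i(0)e^{-sP}.
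\ee
Limits along a light ray of this kind go back to Buchholz's scattering theory of massless waves \cite{Buchholz}. The field $J$ is Hermitian and obeys the first bound in \eqref{bounds}. It is nonzero, since $|\la\psi_0|J(0)|\psi_0\ra|\ge1/4$.

A product of bounded operators is weakly continuous in each factor separately. Correlators of $J$ are therefore iterated limits of correlators of the $a_i$, and the limits can be taken in any order. In particular, $J$ has the commutator with $\bar T$ of a primary of weight $\bar H$. Now consider $[a_i(v),a_j(v')]$ inside a correlator, with $-1<v<v'<1$, and send $i\to\infty$ before $j$. Then $i>j$, and the commutator vanishes. Since $[J(v),J(v')]$ is antisymmetric, we conclude that
\be\label{Jlocal}
[J(v),J(v')]=0\qquad\text{for all }v\ne v'\text{ in }(-1,1).
\ee
Each $a_i$ had half of the locality of a chiral field, but $J$ has all of it.

A distribution supported at $v=v'$ is locally annihilated by a power of $v-v'$. So after multiplying a correlator of $J$ and $\bar T$ by a large power of $\prod_{i<j}(z_i-z_j)$, all operator orderings have the same boundary value near the origin. An ordering and its reverse are holomorphic in opposite tubes. By the edge of the wedge theorem \cite{SW}, the product is holomorphic in a neighborhood of the origin. Thus all orderings are given by one meromorphic function, symmetric in the $J$ insertions, with poles only at coincident points. The commutators with $\bar T$ become the usual operator products for $t(z)=-2\pi\bar T(z)$:
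\be\label{OPE}
t(w)J(z)\sim\frac{\bar HJ(z)}{(w-z)^2}+\frac{\partial J(z)}{w-z},\qquad
t(w)t(z)\sim\frac{c/2}{(w-z)^4}+\frac{2t(z)}{(w-z)^2}+\frac{\partial t(z)}{w-z}.
\ee

It remains to show that such a field must have integer weight. The conformal spin-statistics theorem \cite{GL} uses a vacuum, and its recent analogue for modules \cite{KMP} concerns simple vertex algebras. We have neither: our Hilbert space need not contain a vacuum, and the identity need not appear in $J\times J$. We will use instead the leading operator in a product of many $J$'s, and bound its weight from both sides.

\subsection{A lower bound on the leading weight}

Expand $\la\psi'|J(z_1)\cdots J(z_{2n})|\psi\ra$ near the origin in homogeneous rational functions. Their degrees are integers, and by \eqref{bounds} they are at least $-2n\bar H$. The correlators do not all vanish, because $e^{-sP}J(0)e^{-sP}$ is a nonzero self-adjoint operator and so has nonzero powers. Let $d_n$ be the lowest degree that occurs for any $\psi,\psi'\in\cD$, and define
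\be
h_n=2n\bar H+d_n,\qquad h_0=d_0=0 .
\ee
For $0<y_1<\dots<y_n$ and small $\xi>0$, let
\be
Y_\xi(y)=J(i\xi y_1)\cdots J(i\xi y_n).
\ee
The inner products $\la Y_\xi(y')\psi'|Y_\xi(y)\psi\ra$ sample the correlator on an open set of imaginary points, on which a nonzero rational function cannot vanish identically. By Cauchy--Schwarz, $d_n$ is therefore the largest number such that
\be\label{Ynorm}
\|Y_\xi(y)\psi\|^2=O(\xi^{d_n})\qquad\text{for all $y$ and all $\psi\in\cD$.}
\ee
The insertion points in this squared norm are $\pm i\xi y_j$. They are permuted by $\xi\to-\xi$, so its Laurent series is even in $\xi$. Hence $d_n$ is an even integer.

Next we add one operator. With $\sigma=(y_2-y_1)/2$ and $y'_j=y_{j+1}-y_1-\sigma$,
\be
Y_\xi(y_1,\dots,y_{n+1})=\Big[e^{-\xi y_1P}J(0)e^{-\xi\sigma P}\Big]\,Y_\xi(y'_1,\dots,y'_n)\,e^{\xi(y_1+\sigma)P}.
\ee
The bracket has norm $O(\xi^{-\bar H})$. By \eqref{Ynorm} and the uniform boundedness principle, $\|Y_\xi(y')e^{-sP}\|=O(\xi^{d_n/2})$ for each $s>0$. It follows that $d_{n+1}\ge d_n-2\bar H$. Both degrees are even integers, so in fact $d_{n+1}\ge d_n-2\lfloor\bar H\rfloor$. Summing over $n$,
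\be\label{lower}
h_n\ \ge\ 2n\,\big(\bar H-\lfloor\bar H\rfloor\big).
\ee

\subsection{An upper bound on the leading weight}

Choose $y$ and $\psi$ for which the order in \eqref{Ynorm} is attained, and define a quadratic form on $\cD$ by
\be
X(0)=\lim_{\xi\to0}\ \xi^{-d_n}\,Y_\xi(y)^\dagger\, Y_\xi(y).
\ee
This form is positive, and $\la X\ra\equiv\la\psi|X(0)|\psi\ra>0$. Below, brackets denote expectation values in $\psi$.

We claim that $X$ has the operator product with $t$ of a primary of weight $h_n$. Place the $2n$ fields at $x+\xi\zeta_j$, insert at most two stress tensors elsewhere, and expand in $\xi$. When $x$ is real and the stress tensors stand at the two ends of the product, they can be absorbed into the external vectors, which remain in $\cD$. The expansion then has no terms below order $\xi^{d_n}$. By analytic continuation this is true for all positions. According to \eqref{OPE}, the mode $\frac1{2\pi i}\oint dw\,(w-x)^{p+1}t(w)$ around the cluster acts as
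\be
\xi^p\sum_j\Big(\zeta_j^{p+1}\partial_{\zeta_j}+(p+1)\bar H\zeta_j^p\Big).
\ee
At order $\xi^{d_n}$ this gives zero for $p\ge1$, the number $d_n+2n\bar H=h_n$ for $p=0$, and $\partial_x$ for $p=-1$. This proves the claim.

The Ward identities now fix the most singular terms in the correlators of $X$ with one or two stress tensors. As $w,w'\to0$ at fixed ratio,
\begin{align}
\la t(w)X(0)\ra&=\frac{h_n}{w^2}\la X\ra+O(w^{-1}),\\
\la t(w)X(0)t(w')\ra&=\left[\frac{c/2}{(w-w')^4}+\frac{2h_n}{ww'(w-w')^2}+\frac{h_n^2}{w^2w'^2}\right]\la X\ra+O(w^{-3}).
\end{align}
All other dependence on the state enters through derivatives of $\la X(x)\ra$ and through terms regular in $w$ or $w'$, and is contained in the remainders.

Apply the positivity of $X$ to the vector $\psi_s=\big(s^2t(is)+h_n\big)\psi$, which lies in $\cD$ for small $s>0$. Setting $w=-is$ and $w'=is$ gives
\be
0\le\lim_{s\to0}\frac{\la\psi_s|X(0)|\psi_s\ra}{\la X\ra}=\Big(\frac c{32}-\frac{h_n}2+h_n^2\Big)-2h_n^2+h_n^2 .
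\ee
Therefore
\be\label{upper}
h_n\le\frac c{16}\qquad\text{for every }n .
\ee
If $\bar H$ is not an integer, \eqref{lower} and \eqref{upper} contradict each other at large $n$. This proves \eqref{ramsey}, and with it \eqref{cancel}.

\section{The range of the bound}

\subsection{Examples}

The restriction to non-integer weights cannot be dropped. Given integers $H,\bar H\ge0$, take a product of sufficiently many compact bosons, with currents $j_a$ and $\bar\jmath_a$. The operator
\be\label{currents}
O=j_1\cdots j_H\ \bar\jmath_1\cdots\bar\jmath_{\bar H}
\ee
is a Virasoro primary. Let $\alpha$ be the vertex operator with momentum $p$ in each boson and no winding. Then $\Delta=\bar\Delta\propto p^2$ and $\la\alpha|O|\alpha\ra\propto E^{E_O/2}$, with no suppression. The case of a single current was noted in \cite{LDL2}.

Nor can the power in \eqref{main} be replaced by a faster decay. For $0<\theta<1$, add a boson $\varphi\cong\varphi+2\pi$ whose radius is chosen so that $\cos2\varphi$ has weights $(\theta,\theta)$. Multiply \eqref{currents} by $\cos2\varphi$, and $\alpha$ by $\cos\varphi$. The coefficient changes by a nonzero constant, while $E_O$ increases by $2\theta$. In this theory
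\be
\la\alpha|O|\alpha\ra\propto E^{E_O/2-\theta},
\ee
so $\delta$ is at most the fractional part of the weight.

The gap between \eqref{KM} and \eqref{main} can be seen within one theory. Take the Ising model times two compact bosons; similar products were discussed in \cite{Pal}. Let $O$ be the Ising energy operator. Then $\chi$ is the spin field, with $E_\chi=1/8<c/12$, and \eqref{KM} is exponentially small. But the product of the spin field with any vertex operator is a primary with coefficient $1/2$.

\subsection{Descendants}

The bound extends to all descendants of the light operator. Let $O'$ be a descendant of $O$ at levels $(p,\bar p)$, defined in the flat coordinate on the cylinder. In a primary state, an extra stress tensor insertion is fixed by its poles and by its limit at the two ends of the cylinder, which is proportional to $\Delta-c/24$. So $L_{-1}$ gives zero, and removing any other $L_{-n}$ produces at most one power of $\Delta$ and lowers the level by at least two. Thus $\la\alpha|O'|\alpha\ra$ equals $\la\alpha|O|\alpha\ra$ times a polynomial of degrees at most $p/2$ in $\Delta$ and $\bar p/2$ in $\bar\Delta$. Hence \eqref{main} holds for $O'$, with its own weights and the same $\delta$.

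The average \eqref{KM} also includes heavy descendants. We can treat these when $O$ is a scalar with $0<E_O<1$. In that case we may choose $H<k<1/2$ in section 2. Let $|i\ra$ be any normalized eigenstate of $L_0$ and $\bar L_0$, with eigenvalues $(\Delta,\bar\Delta)$. Only zero modes contribute to $\la i|N(g_j)\bar N(\bar g)|i\ra$, so this moment is bounded. It can replace \eqref{moments} throughout section 2.5 if we use $|1-w(x)|\lesssim|x|^{1/2-k}$. The only change is that $R^{-1}$ becomes $R^{k-1/2}$ in \eqref{error}. For these operators, \eqref{main} holds with a smaller $\delta>0$ in \emph{every} eigenstate, primary or not.

\section{The thermodynamic limit and AdS$_3$}

Put the theory on a circle of radius $\rho$, and let $\rho\to\infty$ with the energy densities $\Delta/\rho^2$ and $\bar\Delta/\rho^2$ fixed. The expectation value of an operator of dimension $E_O$ acquires a factor $\rho^{-E_O}$. By \eqref{main} and section 4.2, every local operator of non-integer weight then has expectation value $O(\rho^{-2\delta})$, uniformly over primaries.

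Suppose that the identity is the only primary with integer weights. Then only the identity family survives the limit, and its expectation values are fixed by the Virasoro algebra. Any two sequences of primaries with the same energy densities therefore give the same limit for every local one-point function. In \cite{LDL2} this universality was deduced from ETH; here it follows from the stated condition on the spectrum. At finite $c$ the limiting values in the identity family differ from those of the canonical ensemble \cite{BDDP,LDL2}.

In a holographic theory the heavy primaries are microstates of a BTZ black hole \cite{BTZ} with horizon radius $r_+=\sqrt{12E/c-1}$, and $\la\alpha|O|\alpha\ra$ measures the falloff of the bulk field dual to $O$. A profile of fixed amplitude at the horizon corresponds to an expectation value of order $r_+^{E_O}$. Equation \eqref{main} says that in these units the hair of every microstate is $O(r_+^{-2\delta})$. The exponentially small one-loop profile found in \cite{KM} describes an average, but the absence of classical hair holds state by state.

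This statement concerns $r_+\to\infty$ at fixed $c$. We have not controlled $K$ or $\delta$ as $c\to\infty$, and we have not proved the exponential accuracy that ETH predicts in chaotic theories. The examples of section 4.1 show that the latter requires further input.

\appendix

\section{The energy bound}

In this appendix we prove \eqref{EB}. Energy bounds for the chiral fields of unitary vertex operator algebras have been studied recently in \cite{IVOA,SL}. Here we need non-chiral fields and the exact exponents. We will use reflection positivity to bound a norm by its own square root, in the spirit of the multiple reflection bounds of constructive field theory \cite{GJ}.

\subsection{Setup}

Let $\Sigma_L$ be the flat cylinder $z=x+i\tau$, with $x\cong x+L$, $|\tau|\le1$ and $L\ge10$. Write $\ep=2\pi/L$ and $D=L_0+\bar L_0$. Cut out the hole $|z|<1/16$ and insert a state $\Phi$ on its boundary. The path integral is an operator $V_L(\Phi)$ from the bottom circle to the top one. We normalize it so that inserting the vacuum gives $e^{-2\ep D}$, which has norm one. Then, up to a phase,
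\be
V_L(O)=(\ep/16)^{E_O}\,e^{-\ep D}Oe^{-\ep D}.
\ee
The quantity
\be
M(L)=\sup_{\|\Phi\|=1}\|V_L(\Phi)\|
\ee
is bounded on bounded ranges of $L$. We will show that it stays bounded as $L\to\infty$, which is \eqref{EB} for $\ep=\bar\ep$.

\subsection{Cutting around the hole}

Cut $\Sigma_L$ along a smooth simple curve $\Gamma$ into a lower part $\Sigma_-$ and an upper part $\Sigma_+$. For $|x|\ge1$ the curve is the line $\tau=1/2$. For $|x|<1$ it has a fixed shape, independent of $L$: it dips down and runs along the whole circle $|z|=1/8$, except for an arc at the bottom that makes up $1/100$ of the circumference. The disc $|z|<1/8$ is thus a peninsula of $\Sigma_-$, attached by a narrow neck.

Let $Z_\pm$ be the amplitudes of the two annuli with the hole filled, normalized so that $Z_+Z_-=e^{-2\ep D}$. With $\Phi$ inserted we have $V_L(\Phi)=Z_+Z_-(\Phi)$. We first show that
\be\label{Zpm}
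\|Z_+\|\,\|Z_-\|\lesssim1 .
\ee
Foliate each annulus by smooth curves that are horizontal for $|x|\ge1$ and independent of $L$ for $|x|<1$. Its amplitude is a time-ordered exponential of smeared stress tensors. The norm of such an exponential is controlled by a lower bound on the Hermitian part of the generator \cite{HT}. In the coordinate $u=\ep x$, this Hermitian part is the energy density smeared with a positive lapse $\ep f(u/\ep)$, where $f$ is independent of $L$ and constant outside $[-1,1]$. By \eqref{QEI} and the scale invariance of $q$, it is bounded below uniformly in $L$. The product of the two exponentials differs from $e^{-2\ep D}$ by the Casimir factor $e^{\ep c/6}$ and by an anomaly factor. The anomaly is a local integral supported in $|x|\le1$, so it does not depend on $L$. This proves \eqref{Zpm}.

\subsection{Reflection}

The operator $Z_-(\Phi)^\dagger Z_-(\Phi)$ is the path integral on $\Sigma_-$ glued to its mirror image along $\Gamma$. To describe this surface, let $F$ map $\Sigma_-$ conformally onto a straight cylinder $-1\le\tau\le0$ of circumference $L'$, sending $\Gamma$ to $\tau=0$. After a translation, $F(0)=-id$ with $d>0$.

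The function $-{\rm Im}\,F$ is harmonic, vanishes on $\Gamma$, equals one on the bottom circle, and has Dirichlet energy $L'$. Extended by zero, it is a trial function for the same problem on $\Sigma_L$, so $L'\ge L/2$. A trial function on $\Sigma_-$ that is linear in $\tau$ for $|x|\ge2$ gives $L'\le2L/3+O(1)$. Thus there is an $L_0\ge20$ such that
\be\label{Lprime}
L/2\le L'\le3L/4\qquad\text{for }L\ge L_0 .
\ee

The map $F$ shrinks the peninsula. The mean value property on $|z|=1/8$ gives $d\le1/100$. Lift $F$ on the disc $|z|<1/8$ to a map into the lower half plane. The Schwarz lemma, applied to $(F+id)/(F-id)$, gives
\be
|F(z)|\le3d\le\frac3{100}<\frac1{16}\qquad\text{for }|z|\le\frac1{16}.
\ee
The doubled surface is therefore $\Sigma_{L'}$, and the two holes both lie inside its standard hole. The path integral over this disc with two holes turns $\Phi$ and its mirror image into a single state $\Phi'$. We normalize it so that two vacua give the vacuum.

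The shape of the two-holed disc does not degenerate as $L\to\infty$. The number $d$ is bounded below by the harmonic measure of the bottom edge in the fixed region $\Sigma_-\cap\{|x|<2\}$. Also $|F'(0)|\gtrsim d$ by the Poisson formula, since on $|z|=1/8$ the function $-{\rm Im}\,F$ is non-negative and supported on a short arc. So the restrictions of $F$ to $|z|<1/8$ lie in a compact family of univalent maps into the lower half plane. By continuity of the amplitudes, $\|\Phi'\|\lesssim\|\Phi\|^2$.

Sewing now gives
\be
Z_-(\Phi)^\dagger Z_-(\Phi)=\|Z_-\|^2\ U^\dagger\,V_{L'}(\Phi')\,U,
\ee
where the unitary $U$ reparametrizes the bottom circle. The scalar factor does not depend on $\Phi$, and we have fixed it by taking $\Phi$ to be the vacuum. Combining this with \eqref{Zpm}, we obtain
\be
M(L)^2\le K\,M(L')
\ee
with $K$ independent of $L$. By \eqref{Lprime} and induction, $M(L)$ never exceeds the larger of $K$ and $\sup_{10\le L\le L_0}M(L)$.

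\subsection{Unequal cutoffs}

We have proved \eqref{EB} for $\ep=\bar\ep$. Splitting vectors into dyadic shells of $D$ then gives \eqref{poly} for $\ep=\bar\ep$ and any integer $k>E_O$.

Now let $\bar\ep>\ep$; the opposite case is symmetric. Apply the right-moving version of \eqref{QEI} to
\be
\bar g(v)=b_++b_-\cos v,\qquad b_\pm=\frac12\Big(\bar\ep\pm\frac{\ep^2}{\bar\ep}\Big),
\ee
which has $\bar g(0)=\bar\ep$ and $\bar\kappa=\ep$. This M\"obius transformation multiplies $O$ by $(\ep/\bar\ep)^{\bar H}$, so the prefactor in \eqref{poly} becomes $\ep^{-H}\bar\ep^{-\bar H}$. It also replaces $\ep\bar L_0$ by
\be
B=b_+\bar L_0+\frac{b_-}2\big(\bar L_1+\bar L_{-1}\big).
\ee
Since $b_\pm\le\bar\ep$ and $\|\bar L_{\pm1}\psi\|\lesssim\|(1+\bar L_0)\psi\|$, we have $\|(1+B)^k\psi\|\lesssim\|(1+\bar\ep\bar L_0)^k\psi\|$. Thus \eqref{poly} holds for this $k$ and all $\ep,\bar\ep\le1$. Finally $Qe^{-\ep L_0-\bar\ep\bar L_0}$ is uniformly bounded, and \eqref{EB} follows.

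\end{document}
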